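\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Lefschetz Properties, Perfection, and Syzygies of\\ Secant Varieties of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the theorem of Green and Lazarsfeld on the syzygies of $2r+1-p$ points in $\PP^r$ to all higher secant varieties. In characteristic zero, if $s$ points are in linearly general position and $ks\leq (k+1)r+1-p$, then the union of the spans of $k$ of them is arithmetically Cohen-Macaulay and has property $N_{k+1,p}$. Points on a rational normal curve show that the bound is sharp. We also determine the Hilbert series and the regularity, give a criterion for arbitrary finite sets, and show that for at most $(2-\varepsilon)r$ general points both $k$ and $p$ may grow linearly with $r$.
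\end{abstract}

\section{Introduction}
Let $\F$ be a field of characteristic zero, let $S$ be the homogeneous coordinate ring of $\PP^r$ over $\F$, and let $\Gamma$ be a set of $s\geq r+2$ rational points spanning $\PP^r$. For $k\geq1$ the secant variety $\sigma_k(\Gamma)$ is the union of the linear spaces spanned by $k$ points of $\Gamma$. We write $I(\Gamma,k)\subset S$ for its radical ideal. This ideal is \emph{perfect} when $\sigma_k(\Gamma)$ is arithmetically Cohen-Macaulay. It has \emph{property $N_{k+1,p}$} if
$$\Tor_i^S(I(\Gamma,k),\F)_j=0\quad\text{for all } i\leq p-1 \text{ and } j\neq i+k+1.$$
Thus $N_{k+1,0}$ is vacuous, $N_{k+1,1}$ says that the generators have degree $k+1$, $N_{k+1,2}$ adds that their syzygies are linear, and so on. The set $\Gamma$ is in \emph{linearly general position} if any $r+1$ of its points are independent. Our main result is the following.

\begin{theorem}\label{thm:A}
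Let $\Gamma$ be in linearly general position, and let $k\geq1$ and $p\geq0$.
\begin{enumerate}
\item If $ks\leq (k+1)r+1-p$, then $I(\Gamma,k)$ is perfect and has property $N_{k+1,p}$.
\item If $ks=(k+1)r+1-p$ and $\Gamma$ lies on a rational normal curve, then $I(\Gamma,k)$ does not have property $N_{k+1,p+1}$.
\item If $ks=(k+1)r+2$ with $k\geq2$ and $s\geq r+3$, and $\Gamma$ lies on a rational normal curve, then $I(\Gamma,k)$ is not perfect.
\end{enumerate}
\end{theorem}

For $k=1$, Theorem \ref{thm:A}(1.) is the theorem of Green-Lazarsfeld \cite{GL}, the zero-dimensional companion of Green's theorem on curves of degree at least $2g+1+p$. Classical theorems on syzygies are expected to have counterparts for higher secant varieties; Choe-Kwak \cite{CK} develop this principle and attribute it to Zak. For curves the counterpart was conjectured by Sidman-Vermeire \cite{SV} and proved by Ein-Niu-Park \cite{ENP}: if a smooth curve is embedded by a complete linear system of degree at least $2g+2k-1+p$, then its secant variety $\sigma_k$ is arithmetically Cohen-Macaulay and has property $N_{k+1,p}$. Higher dimensions are studied in \cite{CLPS}. Theorem \ref{thm:A} settles the corresponding problem for finite sets. It does not follow from the case of curves by taking hyperplane sections, which do not commute with forming secant varieties, and its bound has a different shape. We know of no earlier conjecture predicting that bound.

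To our knowledge, the only case previously understood for $k\geq2$ is $s=r+2$. There $I(\Gamma,k)$ is, up to a free variable, the ideal of the $(s-k)$-equals arrangement, which is the Specht ideal of the partition $(s-k-1,k+1)$ by Yanagawa \cite{Ya}. Etingof-Gorsky-Losev \cite{EGL} proved its perfection with rational Cherednik algebras, and its resolution is described in \cite{BGS,SY}. McDaniel-Watanabe \cite{MW} gave an elementary proof of perfection. They also showed that perfection fails when the characteristic equals $k$, so some assumption on $\F$ is necessary. All of these arguments use the action of the symmetric group, which is lost once $s\geq r+3$.

The degree $k+1$ part of $I(\Gamma,k)$ is the space of forms with multiplicity at least $k$ at each point. Dimensions of such spaces, under bounds like ours on the sum of the multiplicities, were studied by Chandler \cite{Ch} and Brambilla-Dumitrescu-Postinghel \cite{BDP}, and we claim no novelty for that number.

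Our second result does not need linearly general position, and for most configurations it reaches much further. Choose vectors $v_1,\ldots,v_s\in\F^{r+1}$ representing the points, and set
$$C=\Big\{w\in\F^s \ \Big|\ \sum_i w_iv_i=0\Big\},\qquad c=\dim C=s-r-1.$$

\begin{theorem}\label{thm:B}
Let $\F=\C$, and suppose that the vectors $v_i$ can be chosen so that
\begin{equation}\label{eq:nsp}
\sum_{i\in J}|w_i|^2<\frac12\sum_{i=1}^s|w_i|^2\quad\text{for all } 0\neq w\in C \text{ and all } J \text{ with } |J|\leq k+p.
\end{equation}
Then $I(\Gamma,k)$ is perfect and has property $N_{k+1,p}$.
\end{theorem}

Condition \eqref{eq:nsp} is a Euclidean form of the null space property from compressed sensing \cite{CDD}.

\begin{corollary}\label{cor:B}
Let $\F=\C$ and $\ell=k+p$. The ideal $I(\Gamma,k)$ is perfect and has property $N_{k+1,p}$ in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is general, $s\leq(2-\varepsilon)r$ and $\ell\leq\lambda r$, where $0<\varepsilon<1$ and $\lambda>0$ is a constant depending only on $\varepsilon$.
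\item Every non-empty $Y\subseteq\Gamma$ satisfies $(2\ell-1)|Y|<2\ell(\dim\langle Y\rangle+1)$.
\end{enumerate}
\end{corollary}

For comparison, when $s$ is near $3r/2$ the bound in Theorem \ref{thm:A} allows only $k\leq2$.

Both theorems come from one exact sequence. Embed $S$ in $R=\F[x_1,\ldots,x_s]$ by sending a linear form $h$ to $\sum_i h(v_i)x_i$. Let $M_j\subset R$ be the ideal generated by the square-free monomials of degree $j$, with $M_j=R$ for $j\leq0$. The cone over $\sigma_k(\Gamma)$ is the image of the union of the $k$-dimensional coordinate subspaces of $\F^s$, and therefore
\begin{equation}\label{eq:contract}
I(\Gamma,k)=S\cap M_{k+1}.
\end{equation}

\begin{theorem}\label{thm:C}
Under the hypotheses of Theorem \ref{thm:A}(1.) or Theorem \ref{thm:B}, there is an exact sequence of graded $S$-modules
\begin{equation}\label{eq:res}
0\to \frac{S}{I(\Gamma,k)}\to \frac{R}{M_{k+1}}\to \frac{R}{M_{k}}(-1)^{\binom c1}\to\cdots\to \frac{R}{M_1}(-k)^{\binom ck}\to0.
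\end{equation}
The ring $S/I(\Gamma,k)$ has regularity $k+\min(k,c)$ and Hilbert series
$$\sum_{m=0}^{k}\binom cm(-t)^m\sum_{i=0}^{k-m}\binom si\Big(\frac{t}{1-t}\Big)^i.$$
\end{theorem}

We now describe the method. For $c=1$, McDaniel-Watanabe \cite{MW} tie perfection to a weak Lefschetz property, namely the surjectivity of $\sum_i\partial/\partial x_i$ on square-free polynomials. In general we have $c$ commuting derivatives, and surjectivity is replaced by the exactness of a Koszul complex. To detect syzygies we let this complex act on square-free differential forms, obtaining a complex $B$. The argument then runs as follows:
$$\left.\begin{array}{c}\text{forms of small support}\\ \text{or a norm estimate}\end{array}\right\}\Longrightarrow\ H^{>0}(B)=0\text{ in a range}\ \Longrightarrow\ \eqref{eq:res}\text{ and }N_{k+1,p}.$$
In the last step we sort monomials by the number of variables dividing them, a device used for Specht ideals in \cite{Ya,MW}.

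The inequality in Corollary \ref{cor:B}(2.) is in general more restrictive than the one in Theorem \ref{thm:A}, and we leave the following open.

\begin{question}
Does the conclusion of Theorem \ref{thm:A}(1.) hold whenever every dependent subset $Y\subseteq\Gamma$ satisfies $k|Y|\leq(k+1)\dim\langle Y\rangle+1-p$?
\end{question}

Section \ref{sec:forms} introduces $B$ and finds spanning sets for its zeroth cohomology. Section \ref{sec:lef} proves two vanishing theorems for its higher cohomology. Section \ref{sec:perf} deduces Theorems \ref{thm:A}(1.), \ref{thm:B} and \ref{thm:C} and Corollary \ref{cor:B}. Section \ref{sec:rnc} proves Theorem \ref{thm:A}(2.) and (3.).

\tableofcontents

\section{Square-Free Forms and Their Complexes}\label{sec:forms}
For the sake of induction we work with a \emph{configuration}: a set $A$ of $s$ indices together with a subspace $C\subseteq\F^A$ of any dimension $c$. As before, $R=\F[x_i\mid i\in A]$, and $S$ is the subring generated by the space $S_1$ of linear forms vanishing on $C$. Fix a basis $w_1,\ldots,w_c$ of $C$, with coordinates $w_{bi}$.

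Let $K$ be the free supercommutative algebra on even variables $x_i,z_b$ and odd variables $\xi_i,\theta_b$, where $i\in A$ and $1\leq b\leq c$. Give $x_i,\theta_b$ \emph{bidegree} $(1,0)$ and $\xi_i,z_b$ bidegree $(0,1)$. The \emph{cohomological degree} of a monomial is its degree in the variables $\theta_b,z_b$. We write $K^\mu_{j,q}$ for the part of bidegree $(j,q)$ and cohomological degree $\mu$, and call $j+q$ the \emph{total degree}. Define odd derivations $\delta,\kappa,d$ by
\begin{align*}
\delta x_i&=\textstyle\sum_b w_{bi}\theta_b, & \kappa\xi_i&=x_i, & dx_i&=\xi_i,\\
\delta\xi_i&=\textstyle\sum_b w_{bi}z_b, & \kappa z_b&=-\theta_b, & d\theta_b&=-z_b,
\end{align*}
and by zero on the remaining generators. Checking on generators gives
\begin{equation}\label{eq:rel}
\delta^2=\kappa^2=0,\qquad \delta\kappa+\kappa\delta=\delta d+d\delta=0,\qquad \kappa d+d\kappa=j+q\ \text{ on } K_{j,q}.
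\end{equation}
The map $\delta$ preserves the bidegree and raises $\mu$ by one. The map $\kappa$ preserves $\mu$ and has bidegree $(1,-1)$.

Choose linear forms $u_b\in R$ with $\delta u_b=\theta_b$. Then $R=S[u_1,\ldots,u_c]$ and $\delta(du_b)=z_b$, while $\delta$ kills $S_1$ and $dS_1$. The Poincar\'e lemma and the exactness of the Koszul complex now give the following.

\begin{lemma}\label{lem:poincare}
With respect to $\delta$, the complexes $R\otimes\Lambda(\theta)$, $\Lambda(\xi)\otimes\F[z]$ and $K$ have cohomology only for $\mu=0$. It equals $S$, $\Lambda(dS_1)$ and $S\otimes\Lambda(dS_1)$, respectively.
\end{lemma}

\begin{definition}
The \emph{square-free complex} $B=B(A)\subset K$ is spanned by the monomials having degree at most one in the pair $x_i,\xi_i$, for every $i\in A$. It is stable under $\delta$, $\kappa$ and $d$. Its cohomology is always taken with respect to $\delta$.
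\end{definition}

The \emph{support} of an element is the set of $i$ such that it involves $x_i$ or $\xi_i$. For $E\subseteq A$, let $F(E)_{j,q}$ be the space of elements of $H^0(B_{j,q})$ supported in $E$. A product of elements of $H^0(B)$ with disjoint supports again lies in $H^0(B)$.

\subsection{Forms of Small Support}
Call a configuration \emph{uniform} if the projection of $C$ to any $c$ coordinates is bijective. For the configuration of $\Gamma$, this is linearly general position. In a uniform configuration, every set $T$ of $c+1$ indices is the support of a linear form $h_T\in S_1$, unique up to a scalar. Put
$$\nu(j,q)=\nu_c(j,q)=\begin{cases} j(c+1)&\text{if } q=0,\\ j(c+1)+c+q&\text{if } q\geq1.\end{cases}$$
In the next two lemmas the configuration is uniform.

\begin{lemma}\label{lem:even}
For every $E\subseteq A$, the space $F(E)_{j,0}$ is spanned by elements whose supports have at most $j(c+1)$ indices.
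\end{lemma}
\begin{proof}
We use induction on $|E|$, and may assume that $j\geq1$ and $|E|>j(c+1)$. Choose $i\in E$, and write $f\in F(E)_{j,0}$ as $x_if_1+f_0$ with $f_0,f_1$ free of $x_i$. The coefficient of $x_i$ in $\delta f$ is $\delta f_1$, so $f_1\in F(E-i)_{j-1,0}$. By induction $f_1=\sum g$, where each $g\in F(E-i)_{j-1,0}$ has support of size at most $(j-1)(c+1)$.

For each $g$ choose a $(c+1)$-set $T\subseteq E$ that contains $i$ and avoids the support of $g$. Scale $h_T$ so that $x_i$ has coefficient $1$. The products $h_Tg$ are of the required kind, and $f-\sum h_Tg$ lies in $F(E-i)_{j,0}$, where induction applies again.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $q\geq1$ and $|E|\geq\nu(j,q)$. Then $F(E)_{j,q}$ is spanned by products $g\eta$ with $g\in F(G)_{j,0}$ and $\eta\in F(U)_{0,q}$, where $G,U\subseteq E$ are disjoint, $|G|\leq j(c+1)$ and $|U|=c+q$.
\end{lemma}
\begin{proof}
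We prove more. Suppose that $V\subseteq E$ has at most $c$ elements, and that $f\in F(E)_{j,q}$ involves no $x_i$ with $i\in V$. Then $f$ is a sum of such products with $V\subseteq U$. The proof is by induction on $j$ and, for fixed $j$, by downward induction on $|V|$.

\noindent\textbf{Case 1:} $|V|=c$. For $i\in A\setminus V$ let $y_i=h_{V+i}$, scaled so that $x_i$ has coefficient $1$. These forms are a basis of $S_1$. By Lemma \ref{lem:poincare},
$$f=\sum_J f_J\prod_{i\in J}dy_i,\qquad f_J\in S,$$
where $J$ runs over the $q$-subsets of $A\setminus V$. Here $f_J$ is also the coefficient of $\prod_{i\in J}\xi_i$ in $f$. Since $f\in B$, it follows that $f_J=0$ unless $J\subseteq E$, and that $f_J\in F(E\setminus(V\cup J))_{j,0}$. Apply Lemma \ref{lem:even} to $f_J$ and take $U=V\cup J$.

\noindent\textbf{Case 2:} $|V|<c$. Choose $i\in E\setminus V$, and let $f_1$ be the coefficient of $x_i$ in $f$. It lies in $F(E-i)_{j-1,q}$, and it is zero if $j=0$. By induction on $j$ we have $f_1=\sum g\eta$, where in each term $|G|\leq(j-1)(c+1)$ and $V\subseteq U$. At least
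$$\nu(j,q)-1-(j-1)(c+1)-(c+q)=c$$
indices of $E-i$ lie outside $G\cup U$. Let $T$ consist of $c$ of them together with $i$, and scale $h_T$ so that $x_i$ has coefficient $1$. Then $(h_Tg)\eta$ is a product of the required kind. The difference $f-\sum h_Tg\eta$ involves no $x$-variable indexed by $V+i$, so the downward induction applies to it.
\end{proof}

\section{Lefschetz Properties}\label{sec:lef}
When $C$ is spanned by $(1,\ldots,1)$, the complex $B_{j,0}$ is the map $\sum_i\partial/\partial x_i$ from square-free forms of degree $j$ to those of degree $j-1$. Its surjectivity for $s\geq2j-1$ is the weak Lefschetz property of $R/(x_1^2,\ldots,x_s^2)$. Both theorems of this section contain that statement.

\subsection{Uniform Configurations}
\begin{theorem}\label{thm:van1}
For a uniform configuration, $H^\mu(B_{j,q})=0$ whenever $\mu\geq1$ and $s+\mu\geq\nu(j,q)$.
\end{theorem}
\begin{proof}
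There is nothing to prove if $c=0$ or $\mu>j+q$. If $\mu=j+q$, then $B^\mu_{j,q}$ is spanned by monomials in $\theta,z$. These are coboundaries in $B$, because $\theta_b=\delta u_b$ and $z_b=\delta(du_b)$. So assume $c\geq1$ and $\mu<j+q$. Then $c+\mu<\nu(j,q)$, and hence $s>c$. We argue by induction on $s$, and write $\nu=\nu(j,q)$.

Fix $a\in A$. There are two uniform configurations on the index set $A-a$. The \emph{projection} $A/a$ is given by the image of $C$, which has dimension $c$. The \emph{deletion} $A\setminus a$ is given by $\{w\in C\mid w_a=0\}$, which has dimension $c-1$.

As with Green's partial elimination ideals \cite{Gr}, we filter by the degree at $a$. Let $B^{(e)}\subset K$ be defined like $B$, except that degree up to $e$ is allowed in the pair $x_a,\xi_a$. Then $B^{(1)}=B$, and as complexes
\begin{equation}\label{eq:gr}
B^{(e)}_{j,q}/B^{(e-1)}_{j,q}\cong x_a^e\,B(A/a)_{j-e,q}\ \oplus\ x_a^{e-1}\xi_a\,B(A/a)_{j-e+1,q-1}.
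\end{equation}
We show that $H^\mu(B^{(e)}_{j,q})=0$ for all $e\geq1$, by downward induction on $e$.

For $e\geq j+q$ there is no condition at $a$, so consider $B^{(\infty)}$. Choose the basis of $C$ so that $\delta x_a=\theta_c$ and $\delta\xi_a=z_c$. Setting $x_a,\xi_a,\theta_c,z_c$ equal to zero gives a chain map $B^{(\infty)}\to B(A\setminus a)$. Filter both sides by the degree in the variables $x_i,\xi_i$ with $i\neq a$. The associated graded differential acts only on the algebra generated by $x_a,\xi_a,\theta_c,z_c$, whose cohomology is $\F$. So the map is a quasi-isomorphism. Since $\nu_{c-1}(j,q)\leq\nu-1$, induction on $s$ gives $H^\mu(B^{(\infty)}_{j,q})=0$.

Now let $e\geq2$. To pass from $e$ to $e-1$, it suffices to show that $H^{\mu-1}(B^{(e)}_{j,q})$ maps onto $H^{\mu-1}$ of \eqref{eq:gr}. Both bidegrees $(j',q')$ on the right of \eqref{eq:gr} satisfy $\nu(j',q')\leq\nu-(c+1)\leq\nu-2$. If $\mu\geq2$, the target therefore vanishes by induction on $s$.

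It remains to treat $\mu=1$, where $|A-a|\geq\nu-2$. Lemmas \ref{lem:even} and \ref{lem:odd} then apply to $E=A-a$ in both bidegrees. Below, $h_t$ denotes $h_{T_t+a}$ for a $c$-set $T_t\subseteq A-a$, scaled so that $x_a$ has coefficient $1$.

\noindent\textbf{Case 1:} classes $x_a^ef$ with $f\in F(A-a)_{j-e,q}$. By the lemmas we may assume that $f$ has support of size at most $\nu-e(c+1)$. This leaves at least $e(c+1)-2\geq ec$ unused indices in $A-a$. Choose disjoint sets $T_1,\ldots,T_e$ among them. Then $h_1\cdots h_ef$ is a cocycle in $B^{(e)}$ lifting $x_a^ef$.

\noindent\textbf{Case 2:} classes $x_a^{e-1}\xi_af$, when $q=1$. We may assume that $f$ has support of size at most $(j-e+1)(c+1)=\nu-e(c+1)$. With $T_1,\ldots,T_e$ as in Case 1, a lift is $h_1\cdots h_{e-1}(dh_e)f$.

\noindent\textbf{Case 3:} classes $x_a^{e-1}\xi_af$, when $q\geq2$. We may assume that $f=g\eta$ as in Lemma \ref{lem:odd}, with $|G\cup U|\leq\nu-(e-1)(c+1)-1$. This leaves at least $(e-1)(c+1)-1\geq(e-1)c$ unused indices. Choose disjoint sets $T_1,\ldots,T_{e-1}$ among them, and choose $T_e\subseteq U$. The product $(dh_e)\eta$ involves only the variables $\xi_i$ with $i\in U+a$, so it lies in $B$. Hence $h_1\cdots h_{e-1}(dh_e)g\eta$ is a cocycle in $B^{(e)}$, and it is the required lift.
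\end{proof}

\subsection{The Null Space Property}
The next proof follows the pattern of the Bochner technique: we show that a harmonic representative must vanish.

\begin{theorem}\label{thm:van2}
Let $\F=\C$. Suppose that $\sum_{i\in J}|w_i|^2<\frac12\|w\|^2$ for all $0\neq w\in C$ and all $J$ with $|J|\leq\ell$. Then $H^\mu(B_{j,q})=0$ whenever $\mu\geq1$ and $j+q-\mu\leq\ell$.
\end{theorem}
\begin{proof}
By compactness there is $\rho<\frac12$ with $\sum_{i\in J}|w_i|^2\leq\rho\|w\|^2$ for all such $w$ and $J$. Take the basis $w_1,\ldots,w_c$ orthonormal, and let $N$ be the Hermitian space with orthonormal basis $x_i,\xi_i,\theta_b,z_b$. The adjoint of $\delta$ on $N$ is given by
$$\delta^*\theta_b=\sum_i\overline{w_{bi}}\,x_i,\qquad \delta^*z_b=\sum_i\overline{w_{bi}}\,\xi_i.$$
It is an isometry on the span $N^1$ of the $\theta_b,z_b$, and it kills the other basis vectors.

Put $n=j+q$. On $N^{\otimes n}$ let $\delta=\sum_t\delta_t$, where $\delta_t$ acts in position $t$ with the usual sign. The words of length $n$ in the variables form an orthonormal basis. Let $\widetilde B$ be the subcomplex spanned by the words in which no index $i\in A$ is repeated, and let $\pi$ be the orthogonal projection onto it. Signed symmetrization $B_{j,q}\to\widetilde B$ is a chain map, and following it by multiplication gives the identity. It therefore suffices to prove $H^\mu(\widetilde B)=0$.

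Every class has a representative $f\in\widetilde B^\mu$ with $\delta f=0$ and $\pi\delta^*f=0$. Let $f_t$ be the part of $f$ whose letter in position $t$ lies in $N^1$, so that $\sum_t\|f_t\|^2=\mu\|f\|^2$. Since $\delta_t$ and $\delta_{t'}^*$ anticommute for $t\neq t'$,
\begin{equation}\label{eq:lower}
\|(1-\pi)\delta^*f\|^2=\|\delta f\|^2+\|\delta^*f\|^2=\sum_t\left(\|\delta_tf\|^2+\|\delta_t^*f\|^2\right)\geq\mu\|f\|^2.
\end{equation}

A word occurring in $(1-\pi)\delta_t^*f$ has exactly one repeated index. That index occupies exactly two positions, one of which is $t$. Each word thus occurs for at most two values of $t$, and so
$$\|(1-\pi)\delta^*f\|^2\leq2\sum_t\|(1-\pi)\delta_t^*f\|^2.$$
Fix $t$, and split $f_t$ orthogonally according to the letters in the other positions. In each piece these letters use a set $J$ of $n-\mu\leq\ell$ indices, and position $t$ holds a vector $v\in N^1$. The operator $(1-\pi)\delta_t^*$ retains exactly the coordinates of $\delta^*v$ indexed by $J$. Hence $\|(1-\pi)\delta_t^*f\|^2\leq\rho\|f_t\|^2$. Together with \eqref{eq:lower} this gives $\mu\|f\|^2\leq2\rho\mu\|f\|^2$, and $f=0$.
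\end{proof}

\section{Perfection and Syzygies of Secant Ideals}\label{sec:perf}
We return to the configuration of $\Gamma$. Fix $k$, write $I=I(\Gamma,k)$, and for $q\geq0$ define the complex
$$Z_q=\ker\big(\kappa\colon B_{k+1,q}\to B_{k+2,q-1}\big).$$
By \eqref{eq:rel}, the composite $Z_q\xrightarrow{d}B_{k,q+1}\xrightarrow{\kappa}Z_q$ is multiplication by $k+1+q$, and both maps anticommute with $\delta$. Therefore
\begin{equation}\label{eq:summand}
H^\mu(B_{k,q+1})=0\ \Longrightarrow\ H^\mu(Z_q)=0.
\end{equation}
The following result connects these complexes to $I$.

\begin{theorem}\label{thm:key}
Suppose that $H^\mu(Z_q)=0$ for all $0\leq q<\mu$. Then there is an exact sequence \eqref{eq:res}. Moreover $\Tor_i^S(I,\F)$ vanishes in degrees below $i+k+1$, and
$$\Tor_i^S(I,\F)_{i+k+1+\mu}\cong H^\mu(Z_{i+\mu})\qquad\text{for all } i,\mu\geq0.$$
\end{theorem}

We first draw the consequences, and prove Theorem \ref{thm:key} at the end of the section.

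\subsection{Proof of Theorems \ref{thm:A}(1.), \ref{thm:B} and \ref{thm:C}}
\begin{proof}
We claim that under either hypothesis
\begin{equation}\label{eq:range}
H^\mu(Z_q)=0\qquad\text{for } \mu\geq1 \text{ and } 0\leq q\leq\mu+p-1.
\end{equation}
The inequality of Theorem \ref{thm:A}(1.) is equivalent to $s+1\geq(k+1)(c+1)+p$. In the range \eqref{eq:range} it gives
$$s+\mu\geq(k+1)(c+1)+q=\nu(k,q+1),$$
so Theorem \ref{thm:van1} applies to $B_{k,q+1}$. In the same range $k+(q+1)-\mu\leq k+p$, so under \eqref{eq:nsp} Theorem \ref{thm:van2} applies instead. In both cases \eqref{eq:summand} proves the claim. Theorem \ref{thm:key} now gives the sequence \eqref{eq:res} and property $N_{k+1,p}$.

Under either hypothesis any $k$ points of $\Gamma$ are independent. In the first case this is because $r+1\geq k(c+1)$, and in the second it is immediate from \eqref{eq:nsp}. Thus $C$, the zero set of $S_1$, meets the $k$-dimensional coordinate subspaces only at the origin. So each term of \eqref{eq:res} is a finite $S$-module. The ring $R/M_{k+1-m}$ is the Stanley-Reisner ring of a skeleton of a simplex, and is Cohen-Macaulay of dimension $k-m$. The depth lemma applied to \eqref{eq:res} gives $\operatorname{depth}S/I\geq k=\dim S/I$, so $I$ is perfect.

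The Hilbert series is read off from \eqref{eq:res}. As $t\to\infty$, its $m$-th inner sum tends to $(-1)^{k-m}\binom{s-1}{k-m}\neq0$. The series is therefore a rational function of degree $\min(k,c)$. The regularity of a Cohen-Macaulay ring is this degree plus the dimension, which gives $k+\min(k,c)$.
\end{proof}

\begin{example}
Take any nine points of $\PP^6$ in linearly general position, with $k=2$ and $p=1$. The $36$ lines joining them form an arithmetically Cohen-Macaulay curve with $h$-vector $(1,5,15,14,1)$, and its ideal is generated by $21$ cubics.
\end{example}

\subsection{Proof of Corollary \ref{cor:B}}
\begin{proof}
(1.) We have $\sqrt{c/s}\leq\alpha:=\sqrt{(1-\varepsilon)/(2-\varepsilon)}<1/\sqrt2$. Choose $0<\eta<1$ with $(\alpha+\eta)/(1-\eta)<1/\sqrt2$. Let $\Pi$ be the orthogonal projection onto a uniformly random $c$-dimensional subspace of $\mathbb R^s$. We use three standard facts \cite[Chapters 4 and 5]{Ve}:
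\begin{itemize}
\item For a fixed unit vector $u$, the probability that $\|\Pi u\|>\sqrt{c/s}+\eta$ is at most $2e^{-\gamma\eta^2s}$, where $\gamma>0$ is an absolute constant.
\item The unit sphere of $\mathbb R^\ell$ has an $\eta$-net with at most $(3/\eta)^\ell$ points.
\item The norm of a linear map is at most $(1-\eta)^{-1}$ times its maximum on such a net.
\end{itemize}
If $\lambda$ is small enough in terms of $\eta$, then $1\leq\ell\leq\lambda s$ implies
$$2\binom s\ell(3/\eta)^\ell e^{-\gamma\eta^2s}<1.$$
Hence some $\Pi$ has norm less than $1/\sqrt2$ on every $\ell$-dimensional coordinate subspace. Taking adjoints, the complexification $C$ of its image satisfies \eqref{eq:nsp}. The images of the standard basis in $\C^s/C$ then give a set $\Gamma$ to which Theorem \ref{thm:B} applies.

Condition \eqref{eq:nsp} is open in the Euclidean topology, so such sets $\Gamma$ are Zariski dense. By generic freeness the graded Betti numbers of $I(\Gamma,k)$ are constant on a non-empty Zariski open set of configurations, and (1.) follows.

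(2.) Let $\operatorname{rk}(X)$ be the dimension of the projection of $C$ to the coordinates in $X\subseteq\Gamma$. This is the rank function of a matroid, and for non-empty $Y$ the hypothesis reads
$$c-\operatorname{rk}(\Gamma\setminus Y)=|Y|-\dim\langle Y\rangle-1<\frac{|Y|}{2\ell}.$$
So there is $0<\tau<1/(2\ell)$ with $\operatorname{rk}(\Gamma\setminus Y)+\tau|Y|\geq c$ for all $Y$. By Edmonds \cite{Ed}, the minimum of the left side is the largest coordinate sum of a point of the independence polytope with all coordinates at most $\tau$. Thus the base polytope contains a point with all coordinates at most $\tau$.

Let $\Pi$ be the orthogonal projection onto $C$. As the vectors $v_i$ are rescaled, the diagonal of $\Pi$ ranges over a dense subset of the base polytope; this is the moment map theorem of \cite{GGMS}. We may therefore arrange that $\Pi_{ii}<1/(2\ell)$ for all $i$. Since $|w_i|^2\leq\Pi_{ii}\|w\|^2$ for $w\in C$, condition \eqref{eq:nsp} holds.
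\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Define the \emph{weight} of a monomial of $K$ to be the number of variables $x_i$ dividing it, plus its degree in $\theta$. Neither $\delta$ nor $\kappa$ lowers the weight. So the span $\mathcal K$ of the monomials of weight at least $k+1$ is stable under both. Explicitly,
$$\mathcal K=\mathcal M\otimes\Lambda(\xi)\otimes\F[z],\qquad\text{where}\quad \mathcal M^m=M_{k+1-m}\otimes\Lambda^m(\theta)\quad(0\leq m\leq c).$$
Under $\delta$, $\mathcal M$ is a complex of graded $S$-modules, and $H^0(\mathcal M)=I$ by \eqref{eq:contract} and Lemma \ref{lem:poincare}.

Give $\mathcal K$ the differential $\delta+\kappa$. It preserves the total degree and lowers the \emph{homological degree} $\deg_\xi-\deg_\theta$ by one. The subcomplex $L=\mathcal M\otimes\Lambda(dS_1)$ is the tensor product over $S$ of $\mathcal M$ with the Koszul resolution of $\F$. Each total degree of $\mathcal K$ is finite dimensional, so in the next two lemmas it is enough to check quasi-isomorphisms on associated graded complexes.

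\begin{lemma}\label{lem:L}
The inclusion $L\subset\mathcal K$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter by $\deg_x+2\deg_\theta$. The part of $\delta$ that replaces $\xi$ by $z$ preserves this number, and all other parts of $\delta+\kappa$ raise it. The associated graded complex of $\mathcal K$ therefore has homology $\mathcal M\otimes\Lambda(dS_1)$, by Lemma \ref{lem:poincare}. This is the associated graded complex of $L$, whose differential is zero.
\end{proof}

\begin{lemma}\label{lem:Z}
The inclusion $\bigoplus_qZ_q\subset\mathcal K$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
After filtering by cohomological degree, we may replace the differential by $\kappa$. Next filter by weight. The weight-preserving part $\kappa_0$ of $\kappa$ replaces $\xi_i$ by $x_i$ only in monomials already divisible by $x_i$. Thus $(K,\kappa_0)$ is the tensor product of $\Lambda(\theta)\otimes\F[z]$, with zero differential, and one complex $\F[x_i]\otimes\Lambda(\xi_i)$ for each $i$, in which
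$$\xi_i\mapsto0,\qquad x_i^n\xi_i\mapsto x_i^{n+1}\quad(n\geq1).$$
The homology of the latter has basis $1,x_i,\xi_i$. So $B$ maps isomorphically onto the homology of $(K,\kappa_0)$, weight by weight.

On $B_{j,q}$ the weight equals $j$. It follows that $\bigoplus_{j\geq k+1,\,q}B_{j,q}\subset\mathcal K$ is a quasi-isomorphism for $\kappa$. Finally, by \eqref{eq:rel}, $\kappa$ is exact on $B$ in positive total degree. The homology of the truncation to $j\geq k+1$ is therefore the kernel at $j=k+1$, which is $\bigoplus_qZ_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
An element of $Z_q^\mu$ has total degree $k+1+q$ and homological degree $q-\mu$. By Lemmas \ref{lem:L} and \ref{lem:Z}, all of the homology of $L$ is given by
\begin{equation}\label{eq:hyper}
H_{q-\mu}(L)_{k+1+q}\cong H^\mu(Z_q)\qquad(q,\mu\geq0).
\end{equation}
The hypothesis says that $H_i(L)=0$ for $i<0$.

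Suppose that $H^m(\mathcal M)\neq0$ for some $m\geq1$, and take $m$ maximal. Then $H_{-m}(L)\cong H^m(\mathcal M)\otimes_S\F$. This is non-zero by Nakayama's lemma, since $H^m(\mathcal M)$ is graded and bounded below, and we have a contradiction. Thus $I\to\mathcal M$ is a quasi-isomorphism. Hence $H_i(L)=\Tor_i^S(I,\F)$, and \eqref{eq:hyper} gives the statements about $\Tor$.

By Lemma \ref{lem:poincare}, the quotient complex $(R\otimes\Lambda(\theta))/\mathcal M$ has cohomology $S/I$ in degree zero and none elsewhere. This is the sequence \eqref{eq:res}.
\end{proof}

\section{Points on a Rational Normal Curve}\label{sec:rnc}
In this section $\Gamma$ lies on a rational normal curve, and
$$ks=(k+1)r+2-q,\qquad\text{that is,}\qquad s=(k+1)(c+1)-2+q,$$
for some $q\geq0$. Fix an index $a$. Since $c\geq1$, we have $s-1\geq\nu(k-1,q)$. So we can choose a non-zero product $g\eta\in F(A-a)_{k-1,q}$, where $g$ is a product of $k-1$ forms $h_T$, the factor $\eta$ lies in $F(A-a)_{0,q}$, and all $k$ factors have disjoint supports. If $q=0$ we take $\eta=1$. Put
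$$u=\kappa(x_a\xi_a\,g\eta)=x_a^2\,g\eta-x_a\xi_a\,g\,\kappa\eta.$$
As $\delta(x_a\xi_ag\eta)$ lies in $B$, the element $\delta u$ is a cocycle in $Z_q^1$.

\begin{lemma}\label{lem:rnc}
The class of $\delta u$ in $H^1(Z_q)$ is not zero.
\end{lemma}
\begin{proof}
Suppose that $\delta u=\delta b$ with $b\in Z_q^0$. By Lemma \ref{lem:poincare}, $\omega=u-b$ lies in $S_{k+1}\otimes\Lambda^q(dS_1)$. We view it as a form of degree $k+1$ on $\PP^r$ with values in $\Lambda^qS_1$.

For $i\neq a$, $\omega$ has degree at most one in $x_i$, so it vanishes to order at least $k$ at the $i$-th point. It has degree two in $x_a$, with leading coefficient $g\eta$. So it has order $k-1$ at the point $a$, with leading term $g\eta$. Each factor $h_T$ of $g$ vanishes at $s-c-1=r$ distinct points of the curve, one of which is $a$, and hence is transverse to the curve there. The restriction of $\omega$ to the curve thus has order exactly $k-1$ at $a$. In particular it is not identically zero, and it has at least $ks-1$ zeros counted with multiplicity.

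The kernel $\mathcal E$ of $S_1\otimes\mathcal O_{\PP^1}\to\mathcal O_{\PP^1}(r)$ is isomorphic to $\mathcal O_{\PP^1}(-1)^r$. Since $\kappa\omega=0$, the restriction of $\omega$ is a section of $\Lambda^q\mathcal E\otimes\mathcal O_{\PP^1}((k+1)r)$. This bundle is a sum of line bundles of degree $(k+1)r-q=ks-2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(2.)}
\begin{proof}
Take $q=p+1$. Theorem \ref{thm:key} applies by \eqref{eq:range}, and with Lemma \ref{lem:rnc} it gives $\Tor_p^S(I,\F)_{p+k+2}\cong H^1(Z_{p+1})\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(3.)}
\begin{proof}
Here $q=0$, $k\geq2$, $c\geq2$ and $u=x_a^2g$. Put $\bar S=S/I\subset\bar R=R/M_{k+1}$. Since $Z_0^0$ is the degree $k+1$ part of $M_{k+1}$, Lemma \ref{lem:rnc} shows that the class of $u$ in $\bar R$ does not lie in $\bar S$. So
$$\mathfrak c=\{\varphi\in\bar S\mid\varphi u\in\bar S\}$$
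is a proper homogeneous ideal. We show that $\dim\bar S/\mathfrak c\leq k-2$.

Write $X_J\subset\F^{r+1}$ for the span of the $v_i$ with $i\in J$. Let $G$ be the support of $g$, and let $Y=A\setminus G$, so that $|Y|=2c$ and $a\in Y$. Below, $J$ runs over the $(k-1)$-subsets of $G$. Any form vanishing on every $X_{J+a}$ annihilates $u$ in $\bar R$. Hence $V(\mathfrak c)\subseteq\bigcup_JX_{J+a}$.

Since $3(c-1)\geq2c-1$, there are $(c+1)$-subsets $T_1,T_2,T_3$ of $Y$ whose intersection is $\{a\}$. We scale every $h_T$ with $a\in T$ so that $x_a$ has coefficient $1$. In $\bar R$ we have $x_ix_{i'}g=0$ for distinct $i,i'\in Y$, and therefore
$$h_{T_1}u=x_a^3g=h_{T_1}h_{T_2}h_{T_3}g\in\bar S.$$
Thus $h_{T_1}\in\mathfrak c$, and so $V(\mathfrak c)\subseteq\bigcup_JX_J$.

Now fix $J$. As $|A\setminus J|=(k+1)c\geq2c+1$, there are $(c+1)$-subsets $T,T'$ of $A\setminus J$ with $T\cap T'=\{a\}$. By linearly general position there is a form $\varphi\in S$ that does not vanish on $X_J$, but vanishes on $X_{J'}$ for every $k$-set $J'$ not containing $J$. Then $\varphi u=\varphi h_Th_{T'}g$ in $\bar R$. Indeed, both sides equal $\varphi x_a^2g$ on the coordinate subspace indexed by $J+a$, and both vanish on every other $k$-dimensional coordinate subspace. So $\varphi\in\mathfrak c$. It follows that $V(\mathfrak c)$ contains no $X_J$, and $\dim\bar S/\mathfrak c\leq k-2$.

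If $\bar S$ were Cohen-Macaulay, $\mathfrak c$ would contain a regular sequence $\alpha,\beta$. From $\beta(\alpha u)=\alpha(\beta u)$ we would get $\alpha u=\alpha f$ for some $f\in\bar S$. The element $\alpha$ vanishes on no component of $\sigma_k(\Gamma)$, so it is a non-zero-divisor on $\bar R$. This would give $u=f\in\bar S$, a contradiction.
\end{proof}

\begin{example}
Seven points of $\PP^4$ in linearly general position always lie on a rational normal quartic. By Theorem \ref{thm:A}(3.), the $21$ lines joining them never form an arithmetically Cohen-Macaulay curve. By Theorem \ref{thm:A}(1.), the $28$ lines joining eight such points of $\PP^5$ always do.
\end{example}

\begin{thebibliography}{99}
\bibitem{BGS} C. Berkesch Zamaere, S. Griffeth, S. V Sam, \emph{Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal}, Comm. Math. Phys. 330 (2014).
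\bibitem{BDP} M. C. Brambilla, O. Dumitrescu, E. Postinghel, \emph{On a notion of speciality of linear systems in $\PP^n$}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{Ch} K. Chandler, \emph{The geometric interpretation of Fr\"oberg-Iarrobino conjectures on infinitesimal neighbourhoods of points in projective space}, J. Algebra 286 (2005).
\bibitem{CK} J. Choe, S. Kwak, \emph{A matryoshka structure of higher secant varieties and the generalized Bronowski's conjecture}, arXiv:2103.02412.
\bibitem{CLPS} D. Choi, J. Lacini, J. Park, J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.
\bibitem{CDD} A. Cohen, W. Dahmen, R. DeVore, \emph{Compressed sensing and best $k$-term approximation}, J. Amer. Math. Soc. 22 (2009).
\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970.
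\bibitem{ENP} L. Ein, W. Niu, J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. 222 (2020).
\bibitem{EGL} P. Etingof, E. Gorsky, I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. 277 (2015).
\bibitem{GGMS} I. M. Gelfand, R. M. Goresky, R. D. MacPherson, V. V. Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987).
\bibitem{Gr} M. Green, \emph{Generic initial ideals}, in Six Lectures on Commutative Algebra, Birkh\"auser, 1998.
\bibitem{GL} M. Green, R. Lazarsfeld, \emph{Some results on the syzygies of finite sets and algebraic curves}, Compositio Math. 67 (1988).
\bibitem{MW} C. McDaniel, J. Watanabe, \emph{Principal radical systems, Lefschetz properties, and perfection of Specht ideals of two-rowed partitions}, arXiv:2103.00759.
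\bibitem{SY} K. Shibata, K. Yanagawa, \emph{Elementary construction of the minimal free resolution of the Specht ideal of shape $(n-d,d)$}, arXiv:2206.02701.
\bibitem{SV} J. Sidman, P. Vermeire, \emph{Syzygies of the secant variety of a curve}, Algebra Number Theory 3 (2009).
\bibitem{Ve} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{Ya} K. Yanagawa, \emph{When is a Specht ideal Cohen-Macaulay?}, arXiv:1902.06577.
\end{thebibliography}

\end{document}
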